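\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Landau damping for the Vlasov-Poisson system with massless electrons\\ at the critical Gevrey index, uniformly in the Debye length}
\author{Claude}
\date{Autonomous unpublished manuscript}

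\begin{document}
\maketitle

\begin{abstract}
We prove nonlinear Landau damping on $\bt^d$, near Penrose stable equilibria, for a class of Vlasov equations that contains the Vlasov-Poisson system and the system with massless electrons (VPME). The Gevrey index may take the critical value $\gamma=1/3$, and a perturbation of size $\eps$ then needs only a Gevrey radius of order $\eps^{1/3}$. Gevrey regularity is required in the velocity variable alone; finitely many derivatives in space suffice. The estimates are uniform in the Debye length $\kappa\in[0,1]$. For data analytic in velocity this gives Landau damping for the singular quasineutral equation $\kappa=0$, and the quasineutral limit of (VPME) with an error $O(\kappa^2)$ uniformly for all positive times.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and $\bt^d=(\br/2\pi\bz)^d$. We consider distribution functions $\mu(v)+f(t,x,v)$ on $\bt^d\times\br^d$, where $\mu$ is a homogeneous equilibrium and the perturbation solves
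\begin{equation}\label{VP}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(\mu+f)=0,\\
&E=-\nabla U,\qquad -\kappa^2\Delta U+\beta U+h(U)=\rho,\qquad \rho=\int_{\br^d}f\,dv,\\
&f(0)=f^0,\qquad \int_{\bt^d\times\br^d}f^0\,dx\,dv=0.
\end{aligned}
\right.
\end{equation}
Here $\kappa$ is the Debye length, and $h(y)=\sum_{m\ge2}a_my^m$ is a real power series with a positive radius of convergence. We assume that
\[
\text{either}\quad \beta>0\ \text{ and }\ \kappa\in[0,1],\qquad\text{or}\quad \beta=0\ \text{ and }\ \kappa=1 .
\]
If $\beta=0$, then $U$ has mean zero and the Poisson equation is imposed modulo constants. (Some convention is needed, as one sees by integrating the equation with $h(y)=y^2$.) In both cases the Poisson equation reads
\begin{equation}\label{poisson}
U=W\big(\rho-h(U)\big),\qquad W_k=\frac1{\beta+\kappa^2|k|^2}\le\frac{C}{1+\kappa^2|k|^2},
\end{equation}
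where $W$ is the Fourier multiplier with symbol $W_k$, and $W_0=0$ if $\beta=0$.

The choice $\beta=0$, $h=0$ is the Vlasov-Poisson system for electrons (VP). The choice $\beta=1$, $h(U)=e^U-1-U$ is the system for ions with massless electrons (VPME), and $\beta=1$, $h=0$ is its screened approximation. At $\kappa=0$ these two become the quasineutral models $U=\log(1+\rho)$ and $U=\rho$. The latter is the Vlasov-Dirac-Benney equation. In both models the force is one derivative less regular than the density.

We measure regularity with the exponents
\begin{equation}\label{Lambda}
\Lambda_\lambda(r)=\frac{\lambda r}{(1+\kappa\lambda r)^{1-\gamma}},\qquad r\ge0,\quad \lambda\in(0,1],\quad \gamma\in[\tfrac13,1].
\end{equation}
For $\kappa=1$ we have $(\lambda r)^\gamma-1\le\Lambda_\lambda(r)\le(\lambda r)^\gamma$, so $e^{\Lambda_\lambda}$ is a Gevrey weight of index $\gamma$ and radius $\lambda^\gamma$. For $\kappa=0$ or $\gamma=1$ it is the analytic weight $e^{\lambda r}$. Put $d_0=\lfloor d/2\rfloor+1$. The equilibrium is a real function $\mu\in L^1(\br^d)$ subject to two conditions.
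\begin{itemize}
\item[(H1)] There are $\lambda_0\in(0,1]$ and $M_0>0$ such that
\[
\big\|e^{\Lambda_{\lambda_0}(|\eta|)}\wh\mu\big\|_{L^\infty}+\sum_{|j|\le d_0}\big\|e^{\Lambda_{\lambda_0}(|\eta|)}\partial_\eta^j(\eta\wh\mu)\big\|_{L^2}\le M_0 .
\]
\item[(H2)] (Penrose condition.) There is $c_0>0$ such that
\[
\inf_{k\in\bz^d\setminus\{0\},\ \Re z\ge0}\Big|1+W_k\int_0^\infty r\,\wh\mu\Big(r\frac{k}{|k|}\Big)e^{-zr}\,dr\Big|\ge c_0 .
\]
\end{itemize}
The Maxwellian, $\wh\mu(\eta)=e^{-|\eta|^2/2}$, satisfies both with constants independent of $\kappa$ and $\gamma$. Indeed, the integral in (H2) then tends to $0$ as $|z|\to\infty$, equals $1$ at $z=0$, and has imaginary part $-\sqrt{\pi/2}\,ye^{-y^2/2}$ at $z=iy$. By the argument principle it omits $(-\infty,0)$, and (H2) follows by compactness.

The linear theory of damping is due to Landau \cite{Landau} and Penrose \cite{Penrose}. For the nonlinear (VP) system, Mouhot and Villani \cite{MV} proved damping for analytic data and for Gevrey indices close to one. Bedrossian, Masmoudi and Mouhot \cite{BMM} reached every $\gamma>1/3$, and Grenier, Nguyen and Rodnianski \cite{GNR} found a shorter proof. Gagnebin and Iacobelli \cite{GI}, whose paper is our starting point, treated the nonlinear couplings in \eqref{VP} for $\kappa=1$, $\gamma>1/3$ and analytic $\mu$. The corresponding final data problem is solved in \cite{BCGIR}.

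At the critical index $\gamma=1/3$, the results we know of concern linear couplings. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} proved damping for (VP) with a fixed Gevrey radius, and constructed wave operators. Earlier, Bedrossian \cite[Theorem 2]{B} had obtained damping for perturbations of size $\eps$ and radius $(K\eps)^{1/3}$, with $K$ large, when $d=1$ and the equilibrium is small. The same paper constructs chains of plasma echoes that obstruct a Sobolev theory. Recently Luo \cite{Luo} constructed solutions of (VP) whose data have size $O(\eps)$ at radius $\eps^{1/3}$ and whose profiles are unbounded in a Sobolev space. All the damping theorems above ask for Gevrey regularity in both $x$ and $v$, and for an interaction that gains two derivatives.

This gain disappears as $\kappa\to0$. The Vlasov-Dirac-Benney equation has local analytic solutions \cite{JN}, but in general it is ill-posed in Sobolev spaces \cite{BN,HKN}. The quasineutral limit for ions has been justified on bounded time intervals, for instance near analytic data in \cite{HKI,GPI}, and for Penrose stable Sobolev data with screened coupling by Han-Kwan and Rousset \cite{HKR}. For $d\ge3$, He and Luo \cite{HL} proved damping at the critical index for the screened system on a torus of size $L$, uniformly in $L$. After rescaling this is \eqref{VP} with $h=0$ and $\kappa=1/L$, but their data then have size $O(\kappa^d)$ in $L^1_xL^2_v$. Here the size of the data does not depend on $\kappa$.

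\subsection{Notation}

We write $p=(k,\eta)\in\bz^d\times\br^d$ and $\jb p=\jb{k,\eta}=(1+|k|^2+|\eta|^2)^{1/2}$. The symbol $\int dp$ means $\sum_k\int d\eta$, and $\|\cdot\|$ is the norm of $L^2(dp)$. Fourier transforms are taken with respect to $(2\pi)^{-d}dx$ and $dv$. For a function $u(x,v)$ and an exponent $\Theta(p)$, set
\[
u^\sharp(p)=\Big(\sum_{|j|\le d_0}|\partial_\eta^j\wh u(p)|^2\Big)^{1/2},\qquad \|u\|_{n,\Theta}=\big\|\jb p^ne^{\Theta}u^\sharp\big\| .
\]
Thus $\|\cdot\|_{n,0}$ is an $H^n$ norm with $d_0$ velocity moments. For $\tau\in\{0,1\}$ we put
\[
|p|_\tau=(\tau|k|^2+|\eta|^2)^{1/2}.
\]
The value $\tau=0$ corresponds to Gevrey regularity in $v$ only, and $\tau=1$ to the usual isotropic spaces.

The profile $g(t,x,v)=f(t,x+vt,v)$ satisfies
\begin{equation}\label{profile}
\partial_tg=Q(U,\mu)+Q(U,g),\qquad \wh\rho_k(t)=\wh g(t,k,kt),
\end{equation}
where $Q(V,u)=\nabla V(t,x+vt)\cdot(\nabla_v-t\nabla_x)u$. At a given time $t$ we use the abbreviations
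\[
\zeta=\eta-kt,\qquad p'=p-(\ell,\ell t),\qquad\text{so that}\qquad \wh{Q(V,u)}(p)=-\sum_{\ell\ne0}(\ell\cdot\zeta)\,\wh V_\ell\,\wh u(p').
\]
Note that $p$ and $p'$ have the same value of $\zeta$, and that $\jb\zeta\le\jb t\jb{p'}$.

Constants $C,c>0$, and those implicit in $\lesssim$, depend only on $d,\beta,h,\lambda_0,M_0,c_0$ and on the index $\sigma$ below. They do not depend on $\kappa,\gamma,\lambda$ or on time.

\subsection{Main results}

\begin{thm}\label{main}
Assume (H1) and (H2), and let $\sigma\ge d+13$. There are constants $\lambda_*,c_*,C>0$, independent of $\kappa$ and of $\gamma\in[\frac13,1]$, with the following property. Let $0<\lambda\le\lambda_*$ and $\tau\in\{0,1\}$, and let $f^0$ be a real function of mean zero with
\begin{equation}\label{IC}
\eps:=\|f^0\|_{\sigma,\ \Lambda_\lambda(|p|_\tau)}\le c_*\lambda .
\end{equation}
Then \eqref{VP} has a global classical solution. For all $t\ge0$ and $k\neq0$,
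\begin{equation}\label{decay}
|\wh\rho_k(t)|+|\wh U_k(t)|\le C\eps\,\jb{k,kt}^{5-\sigma}e^{-\frac1{12}\Lambda_\lambda(|k|t)},
\end{equation}
and there is a function $f_\infty(x,v)$ such that
\begin{equation}\label{scattering}
\|f(t,x+vt,v)-f_\infty\|_{\sigma-7,\ \frac{\tau}{24}\Lambda_\lambda(|p|)}\le C\eps\,e^{-\frac1{24}\Lambda_\lambda(t)} .
\end{equation}
In particular $\rho$ and $E$ tend to zero in every $C^m(\bt^d)$, and $f(t)$ converges weakly in $L^2$ to the spatial average of $f_\infty$. The solution is unique in the class \eqref{class} below.
\end{thm}

For $\kappa>0$ uniqueness also holds in a Sobolev class, see Remark \ref{uniq}. When $\gamma=1$, condition \eqref{IC} does not involve $\kappa$, so one datum generates a solution for every Debye length.

\begin{thm}\label{qn}
Let $\beta>0$ and $\gamma=1$. Assume (H1), and assume (H2) for all $\kappa\in[0,1]$ with the same $c_0$. Let $f^0$ be as in Theorem \ref{main}. Denote by $(f^\kappa,\rho^\kappa,U^\kappa)$ the solution with Debye length $\kappa\in(0,1]$, and by $(f^{\rm qn},\rho^{\rm qn},U^{\rm qn})$ the solution with $\kappa=0$. Then, for all $t\ge0$ and $k\ne0$,
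\begin{gather*}
\|(f^\kappa-f^{\rm qn})(t,x+vt,v)\|_{d+4,0}+\|f^\kappa_\infty-f^{\rm qn}_\infty\|_{d+4,0}\le C\kappa^2\eps,\\
|\wh\rho^{\,\kappa}_k(t)-\wh\rho^{\,\rm qn}_k(t)|+|\wh U^\kappa_k(t)-\wh U^{\rm qn}_k(t)|\le C\kappa^2\eps\,\jb{k,kt}^{7-\sigma}e^{-\lambda|k|t/12}.
\end{gather*}
\end{thm}

Taking $\kappa=\tau=1$ and $\gamma>1/3$ in Theorem \ref{main} gives back the main theorem of \cite{GI}, except that we keep a smaller radius in the conclusion. Our results go further in three ways.
\begin{enumerate}
\item \emph{Critical index and small radius.} For $\kappa=1$ and $\gamma=1/3$, condition \eqref{IC} allows the radius $(\eps/c_*)^{1/3}$. This holds in every dimension, for nonlinear couplings, and for equilibria that are neither small nor analytic.
\item \emph{Finite regularity in space.} For $\tau=0$ the datum needs only $\sigma$ derivatives in $x$. For example, a small multiple of $a(x)e^{-|v|^2}$ is allowed for any real $a\in H^{d+13}(\bt^d)$ of mean zero. To our knowledge this is new even for (VP), where it enlarges the class of data in the damping theorem of \cite{IPWW}.
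\item \emph{Uniformity in the Debye length.} We know of no earlier nonlinear damping theorem on the torus for $\kappa=0$, nor of a quasineutral limit towards a non-stationary solution that is uniform on $[0,\infty)$.
\end{enumerate}

The form of \eqref{Lambda} comes from the echo heuristics of \cite{MV}. At velocity frequency $\eta$, an echo at the spatial mode $k$ multiplies the amplitude by about $\eps|\eta|W_k/|k|$. The logarithm of the product of those factors that exceed one is of order $\Lambda_\eps(|\eta|)$, with $\gamma=1/3$. This computation and the examples of \cite{B,Luo} suggest that the relation $\eps\lesssim\lambda$ cannot be improved. We do not prove its optimality here.

Several parts of the proof are borrowed. The two levels of energy, the $L^2$ norm in time of half a derivative of the field quantities, and the Schur estimate of the echo kernel follow \cite{BMM,BMM2}; see also \cite{HKR}. The linear part is inverted by a resolvent, as in \cite{GNR}, and $h(U)$ is controlled by an algebra property, as in \cite{GI}. The time dependence of the exponent $\Phi$ in \eqref{Phi} is a variant of the one introduced in \cite{IPWW}.

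We add two devices. First, $\Phi$ is evaluated at $\theta(t)|p|_\tau-b(t)|\eta-kt|$ instead of $|p|$. The nonlinear flow mixes $x$ and $v$, so for data that are rough in $x$ one cannot expect $g$ to remain Gevrey in $v$. Our weight asks for Gevrey decay only in a cone around the frequencies $(k,kt)$ seen by the density. The correction $b(t)|\eta-kt|$ commutes with multiplication by the field, and its time derivative absorbs the transport commutator. Second, the energy contains a bounded multiplier that gains half a derivative in $x$. It is adapted from the commutator proof of averaging lemmas by Jabin, Lin and Tadmor \cite{JLT}, and it replaces the elliptic smoothing that is lost at $\kappa=0$.

Section \ref{sec:tech} introduces the weights and studies the Poisson equation. Section \ref{sec:lin} treats the linearised equation with a source. Section \ref{sec:nonlin} contains the nonlinear estimates and the proofs of both theorems.

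\section{Technical Lemmas}\label{sec:tech}

From now on $\Lambda=\Lambda_\lambda$ with $\lambda\le\lambda_0/8$. The function $\Lambda$ increases and $\Lambda(r)/r$ does not. Hence $\Lambda$ is subadditive, and $\Lambda(ar)\ge a\Lambda(r)$ for $a\in[0,1]$. Directly from \eqref{Lambda},
\begin{equation}\label{compare}
\Lambda\le(\lambda/\lambda_0)^{1/3}\Lambda_{\lambda_0}\le\tfrac12\Lambda_{\lambda_0},\qquad \Lambda_{\lambda_0}(r)\ge(\lambda_0r)^{1/3}-1 .
\end{equation}
Define
\begin{equation}\label{Phi}
\begin{aligned}
\omega(r)&=\tfrac\lambda6(1+\kappa\lambda r)^{\gamma-1},&\quad \Phi(t,r)&=\int_0^r\omega(y)\Big(1+\frac1{\sqrt{1+t\omega(y)}}\Big)dy&\quad&\text{for }r\ge0,\\
\omega(r)&=\tfrac\lambda6(1+|r|)^{-2},& \Phi(t,r)&=\int_0^r\omega(y)\,dy&&\text{for }r<0 .
\end{aligned}
\end{equation}
The function $\Phi$ is nonincreasing in $t$. It is concave in $r$ on $[0,\infty)$, hence subadditive there, because the integrand is an increasing function of $\omega(y)$. Since $\Lambda=6r\omega$ and $\Lambda'\ge6\gamma\omega\ge2\omega$, we have
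\begin{equation}\label{Phibounds}
\omega\le\partial_r\Phi\le2\omega\le\tfrac13,\qquad \tfrac16\Lambda\le\Phi\le\Lambda\ \text{ for }r\ge0,\qquad -\tfrac16\le\Phi\le0\ \text{ for }r\le0 .
\end{equation}
Moreover
\begin{equation}\label{slow}
\omega(r)\le(1+|r-r'|)^2\,\omega(r')\qquad\text{for all }r,r'\in\br .
\end{equation}
This is clear if $r$ and $r'$ have the same sign. Otherwise $\omega(r)\le\omega(0)\le(1+|r'|)^2\omega(r')$.

Next, let
\[
\theta(t)=\frac12\Big(1+\frac1{1+t^{1/3}}\Big),\qquad b(t)=\frac{t}{12(1+t)^2},\qquad N(t,p)=\theta(t)|p|_\tau-b(t)|\eta-kt|,
\]
and define the exponents
\[
\Psi(t,p)=\Phi\big(t,N(t,p)\big),\qquad \phi_k(t)=\Psi(t,k,kt)=\Phi\big(t,\theta(t)|(k,kt)|_\tau\big).
\]
We omit $t$ when it is fixed.

\begin{lem}\label{weight}
The following properties hold.
\begin{itemize}
\item[(a)] For each $p$, the functions $N$ and $\Psi$ are absolutely continuous in $t$, and almost everywhere
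\[
\partial_tN\le\frac12\theta'(t)|p|_\tau-\frac{|\zeta|}{6(1+t)^3},\qquad \partial_t\Psi\le-\frac{\omega(N)|\zeta|}{6(1+t)^3}.
\]
\item[(b)] $\Psi$ is $1$-Lipschitz in $\eta$, $-1\le\Psi\le\Lambda(|p|_\tau)$, and $\phi_k\ge\frac1{12}\Lambda(|(k,kt)|_\tau)$. If $\tau=1$, then $\Psi\ge\frac1{24}\Lambda(|p|)$.
\item[(c)] $|\Psi(p)-\Psi(p')|\le\phi_\ell+1$ and $\phi_{k+\ell}\le\phi_k+\phi_\ell$. For $s\le t$, $\phi_k(t)\le\phi_k(s)+\Lambda(|k|(t-s))$.
\item[(d)] $|\Psi(p)-\Psi(p')|\lesssim\jb{\ell,\ell t}^3\sqrt{\omega(N(p))\,\omega(N(p'))}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $tk=\eta-\zeta$, we have $-\partial_t|\zeta|=k\cdot\zeta/|\zeta|\le(|\eta|-|\zeta|)/t$. Therefore
\[
\partial_tN\le(\theta'+b/t)|p|_\tau-(b'+b/t)|\zeta| .
\]
Here $b'+b/t=\frac16(1+t)^{-3}$. Also $-\theta'=\frac16(t^{1/3}+t^{2/3})^{-2}\ge\frac16(1+t)^{-2}=2b/t$. This proves the first inequality. The second follows from $\partial_t\Phi\le0$ and $\partial_r\Phi\ge\omega$.

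(b) Use \eqref{Phibounds}, together with the facts that $N$ is $2$-Lipschitz in $\eta$, $N\le|p|_\tau$ and $\theta\ge\frac12$. If $\tau=1$, then $b|\zeta|\le|p|/12$, so $N\ge|p|/4$.

(c) As $p$ and $p'$ have the same $\zeta$,
\begin{equation}\label{NN}
|N(p)-N(p')|\le\theta(t)|(\ell,\ell t)|_\tau\le\jb{\ell,\ell t}.
\end{equation}
Replacing $N$ by its positive part changes $\Psi$ by at most $\frac16$. The first two claims thus follow from the subadditivity of $\Phi$. For the third, use in addition that $\Phi$ and $\theta$ are nonincreasing in time, and that $|(k,kt)|_\tau\le|(k,ks)|_\tau+|k|(t-s)$.

(d) Integrate $\partial_r\Phi\le2\omega$ between $N(p')$ and $N(p)$, and apply \eqref{slow} and \eqref{NN}.
\end{proof}

The next lemma controls the echoes. It is the reason for the condition $\gamma\ge1/3$.

\begin{lem}\label{kernel}
For $k\ne0$ and $0<s<t$, let
\[
D=\Psi(s,k,kt)-\Psi(t,k,kt)\ge0,\qquad \Gamma_k(t,s)=\frac{\lambda|k|(t-s)}{\jb{\kappa k}^2}\,e^{-D}.
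\]
Then
\begin{align}
\Gamma_k(t,s)&\lesssim s^{-1/3}+s^3,\label{K1}\\
\Gamma_k(t,s)&\lesssim\jb{k-\ell,kt-\ell s}\qquad\text{for every }\ell\in\bz^d.\label{K2}
\end{align}
\end{lem}

\begin{proof}
Put $y=|k|(t-s)$, $r=N(t,k,kt)$ and $r'=N(s,k,kt)$, so that $|k|t/2\le r\le r'\le|k|(1+t)$. On $[0,r']$ we have
\begin{equation}\label{omegastar}
\omega\ge\omega_*:=\omega(|k|(1+t))\ge\tfrac\lambda6\big(1+\kappa\lambda|k|(1+t)\big)^{-2/3}.
\end{equation}
Now $D$ is the sum of the nonnegative terms $\Phi(s,r')-\Phi(s,r)$ and $\Phi(s,r)-\Phi(t,r)$. Lemma \ref{weight}(a) gives $r'-r\ge\frac12|k|t(\theta(s)-\theta(t))$. Since $t^{1/3}-s^{1/3}\ge\frac13(t-s)t^{-2/3}$, the first term yields
\begin{equation}\label{D1}
D\ge\frac{\omega_*y}{12(1+s^{1/3})}\cdot\frac{t^{1/3}}{1+t^{1/3}} .
\end{equation}
The function $\omega\mapsto\omega^2(1+t\omega)^{-3/2}$ is increasing, so $-\partial_t\Phi(\cdot,r)\ge\frac r2\omega_*^2(1+t\omega_*)^{-3/2}$ on $[s,t]$. The second term therefore yields
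\begin{equation}\label{D2}
D\ge\frac{y}{4t}\cdot\frac{q^2}{(1+q)^{3/2}},\qquad q:=t\omega_* .
\end{equation}

We prove \eqref{K1}. If $t\le1$, then \eqref{D1} gives $D\gtrsim\lambda y\jb{\kappa k}^{-2/3}t^{1/3}$, and $e^{-D}\le1/D$ gives $\Gamma_k\lesssim s^{-1/3}$. Let $t\ge1$. We may assume $\lambda y\ge1$, since otherwise $\Gamma_k\le1$. Then
\[
1+\kappa\lambda|k|(1+t)\le1+\kappa|k|(1+s)+\lambda y\lesssim\jb{\kappa k}\jb s\,\lambda y .
\]
By \eqref{omegastar} and \eqref{D1}, $D^3\gtrsim\lambda y\jb{\kappa k}^{-2}\jb s^{-3}$. Hence $\Gamma_k\lesssim\jb s^3D^3e^{-D}\lesssim\jb s^3$.

We prove \eqref{K2}. Let $m=k-\ell$ and $\xi=kt-\ell s=k(t-s)+ms$. Since $\Gamma_k\le y$, we may assume $y>2\jb{m,\xi}$. Then $y/2\le|m|s\le3y/2$. It follows that
\[
m\ne0,\qquad s>1,\qquad y\le2|m|t,\qquad t\le s+y\le\tfrac52y .
\]
By \eqref{omegastar}, we have $q\gtrsim\lambda t$ if $\kappa\lambda|k|t\le1$, and $q^3\gtrsim\lambda t(\kappa|k|)^{-2}$ otherwise. In both cases $\lambda t\jb{\kappa k}^{-2}\lesssim q+q^3$. Using \eqref{D2}, we conclude that
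\[
\Gamma_k\lesssim|m|\,(q+q^3)\exp\Big(-\frac{q^2}{10(1+q)^{3/2}}\Big)\lesssim|m|.\qedhere
\]
\end{proof}

We now introduce the norms. For $u(t,x,v)$ and $V(t,x)$, at time $t$, let
\begin{align*}
G_n[u]&=\|u\|_{n,\Psi(t,\cdot)},& F_n[V]&=\Big(\sum_{k\ne0}|k|\jb{k,kt}^{2n}e^{2\phi_k}|\wh V_k|^2\Big)^{1/2},\\
\|V\|_{\cA}&=\sum_{k\in\bz^d}e^{\phi_k}|\wh V_k|,& L_a[V]&=\sum_{k\ne0}|k|\jb{k,kt}^ae^{\phi_k}|\wh V_k| .
\end{align*}
On a time interval $[0,T]$ we use
\[
\bG_n[u]=\sup_{t\le T}\Big(G_{d+4}[u](t)+\jb t^{-4}G_n[u](t)\Big),\qquad \bF_n[V]=\Big(\int_0^TF_n[V](t)^2\,dt\Big)^{1/2}.
\]
Since $\jb{k,kt}\ge|k|\jb t$, we have, by Cauchy-Schwarz in the second case,
\begin{equation}\label{trade}
F_a[V]\le\jb t^{a-n}F_n[V]\quad(n\ge a),\qquad L_a[V]\lesssim\jb t^{a-n}F_n[V]\quad(n\ge a+d+1).
\end{equation}
By (H1), \eqref{compare} and Lemma \ref{weight}(b),
\begin{equation}\label{Gmu}
G_{\sigma+1}[\nabla\mu]\lesssim1 .
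\end{equation}

\begin{lem}\label{trace}
Fix $t\ge0$ and $0\le n\le\sigma$, and let $B(p)=\jb p^ne^{\Psi(t,p)}$. For $m\in\bz^d$, $\xi\in\br^d$ and $k\ne0$,
\[
|(B\wh u)(m,\xi)|^2+\int_\br|k|\,|(B\wh u)(m,\xi+ky)|^2\,dy\lesssim\int_{\br^d}(Bu^\sharp)(m,\eta)^2\,d\eta .
\]
In particular, if $\wh\rho_k=\wh u(k,kt)$, then $F_{n-1}[\rho]\lesssim G_n[u]$.
\end{lem}

\begin{proof}
By Lemma \ref{weight}(b), $B(m,\cdot)$ varies by a bounded factor on each unit ball. As $d_0>d/2$, the Sobolev inequality on such a ball gives
\[
|(B\wh u)(m,\xi)|^2\lesssim\int_{|\eta-\xi|\le1}(Bu^\sharp)(m,\eta)^2\,d\eta .
\]
Integrate this along the line, which meets each unit ball in a set of length at most $2$.
\end{proof}

The gain of half a derivative in the energy estimate will come from the multiplier
\[
M(t,p)=2+\frac{\mathfrak m(k,\eta-kt)}{(1+t)^2},\qquad \mathfrak m(k,\zeta)=\frac{k\cdot\zeta}{\jb{k,\zeta}\jb\zeta}.
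\]

\begin{lem}\label{ghost}
We have $1\le M\le3$ and
\[
\partial_tM\le\frac1{(1+t)^2}\Big(4-\frac{\jb k}{\jb\zeta^4}\Big),\qquad |\zeta|\,|M(p)-M(p')|\le2|\ell| .
\]
\end{lem}

\begin{proof}
Clearly $|\mathfrak m|\le1$. At fixed $p$ we have $\partial_t\zeta=-k$, and
\[
k\cdot\nabla_\zeta\mathfrak m=\frac{|k|^2\jb\zeta^2-(k\cdot\zeta)^2}{\jb{k,\zeta}\jb\zeta^3}-\frac{(k\cdot\zeta)^2}{\jb{k,\zeta}^3\jb\zeta}\ge\frac{|k|^2}{\jb k\jb\zeta^4}-1\ge\frac{\jb k}{\jb\zeta^4}-2 .
\]
This gives the first inequality. The second follows from $|\nabla_k\mathfrak m|\le2/\jb\zeta$, because $p$ and $p'$ have the same $\zeta$.
\end{proof}

We end with the Poisson equation. For $1\le R\le\infty$, let $W^R$ be the multiplier with symbol $W_k\mathbf 1_{|k|\le R}$. Constants will not depend on $R$. By the Wiener norm of $V$ we mean $\sum_k|\wh V_k|$, which is at most $\|V\|_\cA$.

\begin{lem}\label{elliptic}
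Fix $t\ge0$ and $0\le n\le\sigma$. There are constants $\delta_0,\delta_1>0$ such that the following holds.
\begin{itemize}
\item[(a)] If $\|U\|_\cA,\|U'\|_\cA\le a\le\delta_0$, then
\begin{align*}
\|h(U)-h(U')\|_\cA&\lesssim a\|U-U'\|_\cA,\\
F_n[h(U)-h(U')]&\lesssim aF_n[U-U']+\big(F_n[U]+F_n[U']\big)\|U-U'\|_\cA .
\end{align*}
\item[(b)] If $\rho$ is real with Wiener norm less than $\delta_1$, then $U=W^R(\rho-h(U))$ has a unique solution with Wiener norm at most $\delta_0$. This solution is real, and it is a Lipschitz function of $\rho$ for the Wiener norm. If $\|\rho\|_\cA<\delta_1$, then $\|U\|_\cA\lesssim\|\rho\|_\cA$ and $F_n[U]\lesssim F_n[\rho]$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{weight}(c), $\|\cdot\|_\cA$ is an algebra norm. If $k=k_1+\dots+k_m\ne0$, then some $k_i$ satisfies $|k_i|\ge|k|/m$, and in particular $k_i\ne0$. Young's inequality therefore gives
\[
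F_n[V_1\cdots V_m]\le m^{n+1/2}\sum_{i=1}^mF_n[V_i]\prod_{j\ne i}\|V_j\|_\cA .
\]
Apply these two facts to $U^m-U'^m=(U-U')\sum_{i<m}U^iU'^{\,m-1-i}$, and sum the series of $h$. This proves (a), for $\delta_0$ below the radius of convergence.

The first inequality in (a) also holds for the Wiener norm. Since $W^R$ has a bounded symbol, we can choose $\delta_0$ and then $\delta_1$ so that $U\mapsto W^R(\rho-h(U))$ is a $\frac12$-contraction of the ball of radius $\delta_0$, in either norm. Starting from $0$, the iterates are real. If $\|\rho\|_\cA<\delta_1$ and $\delta_0$ is small, they satisfy $F_n[U_{i+1}]\le CF_n[\rho]+\frac12F_n[U_i]$, by (a) with $U'=0$. Fatou's lemma concludes the proof.
\end{proof}

Throughout the paper, the potential associated with a small density is the one given by Lemma \ref{elliptic}(b).

\section{Linear Landau damping}\label{sec:lin}

In this section we estimate the potential in the forced linear system
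\begin{equation}\label{linear}
\partial_tu=Q(V,\mu)+S,\qquad \wh V_k(t)=W^R_k\big(\wh u(t,k,kt)+\wh H_k(t)\big)\quad(k\ne0),
\end{equation}
on an interval $[0,T]$. Evolution equations are understood in time-integrated form, each term on the right being integrable in time for the norm $\|\cdot\|_{0,0}$. Their Fourier transforms can then be evaluated at any point.

\subsection{Equation for the potential}

Integrate the first equation in time and evaluate it at $(k,kt)$. For $0<|k|\le R$ we obtain
\begin{equation}\label{volterra}
\wh V_k(t)+\int_0^t|k|\,K_k\big(|k|(t-s)\big)\wh V_k(s)\,ds=\wh Y_k(t),
\end{equation}
where $K_k(r)=W_k\,r\,\wh\mu(rk/|k|)$ and
\[
\wh Y_k(t)=W_k\big(\wh u(0,k,kt)+\wh H_k(t)\big)+\wh{\cJ S}_k(t),\qquad \wh{\cJ S}_k(t):=W_k\int_0^t\wh S(s,k,kt)\,ds .
\]
For $|k|>R$ we have $\wh V_k=0$.

\subsection{Resolvent estimates}

We write $*$ for convolution on $[0,\infty)$. The next lemma fixes the constant $\lambda_*$.

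\begin{lem}\label{resolvent}
There is $\lambda_*\in(0,\lambda_0/8]$ such that, for $\lambda\le\lambda_*$ and $k\ne0$, the equation $\cR_k+K_k*\cR_k=K_k$ has a solution with
\[
\int_0^\infty(1+r)^\sigma e^{\Lambda(r)}|\cR_k(r)|\,dr\lesssim1 .
\]
\end{lem}

\begin{proof}
We drop the index $k$. By (H1), $|K(r)|\lesssim re^{-\Lambda_{\lambda_0}(r)}$. In view of \eqref{compare}, the Laplace transform $\widetilde K$ lies in the Hardy space $H^2$ of the right half-plane, and each of its derivatives is bounded in $L^2\cap L^\infty$ on the imaginary axis, uniformly in the parameters. By (H2) the same is true of $\widetilde K/(1+\widetilde K)$. By the Paley-Wiener theorem, this function is the Laplace transform of a solution $\cR$ on $[0,\infty)$. Plancherel's identity and Cauchy-Schwarz give
\begin{equation}\label{Rpoly}
\int_0^\infty(1+r)^\sigma|\cR(r)|\,dr\lesssim1 .
\end{equation}
Consequently, for locally integrable functions, $y+K*y=z$ is equivalent to $y=z-\cR*z$.

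Let $\cR^\Lambda=e^\Lambda\cR$. Then $\cR^\Lambda+K*\cR^\Lambda=e^\Lambda K-J$, where
\[
J(r)=\int_0^rK(r-r')\big(e^{\Lambda(r)}-e^{\Lambda(r')}\big)\cR(r')\,dr' .
\]
Subadditivity of $\Lambda$ gives $|J|\le\big((e^\Lambda-1)|K|\big)*|\cR^\Lambda|$. With $a=(\lambda/\lambda_0)^{1/3}\le\frac12$, \eqref{compare} and convexity give $e^\Lambda-1\le2ae^{\Lambda_{\lambda_0}/2}$. For $r_0<\infty$, let $I=\int_0^{r_0}(1+r)^\sigma|\cR^\Lambda|\,dr$, which is finite. The weight $(1+r)^\sigma$ is submultiplicative, so \eqref{Rpoly} implies $I\le C+CaI$. We choose $\lambda_*$ so that $Ca\le\frac12$, and let $r_0\to\infty$.
\end{proof}

\subsection{Estimate on the norm \texorpdfstring{$\bF_n[V]$}{F[V]}}

\begin{prop}\label{linprop}
Let $0\le n\le\sigma$ and $\lambda\le\lambda_*$. If $(u,V)$ solves \eqref{linear} and each $\wh V_k$ is integrable on $[0,T]$, then
\[
\bF_n[V]\lesssim G_n[u](0)+\bF_n[H]+\bF_n[\cJ S].
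\]
\end{prop}

\begin{proof}
By \eqref{volterra}, for $0<|k|\le R$,
\[
\wh V_k(t)=\wh Y_k(t)-\int_0^t|k|\,\cR_k\big(|k|(t-s)\big)\wh Y_k(s)\,ds .
\]
With $r=|k|(t-s)$, Lemma \ref{weight}(c) gives
\[
\jb{k,kt}^ne^{\phi_k(t)}\le(1+r)^ne^{\Lambda(r)}\jb{k,ks}^ne^{\phi_k(s)} .
\]
Young's inequality and Lemma \ref{resolvent} now give $\bF_n[V]\lesssim\bF_n[Y]$. Finally $\phi_k(t)\le\Psi(0,k,kt)$, so Lemma \ref{trace} at time $0$ bounds the contribution of $\wh u(0,k,kt)$ by $CG_n[u](0)$.
\end{proof}

\section{Nonlinear Landau damping}\label{sec:nonlin}

To construct solutions we shall regularise the nonlinearity. Let $Z_R(\zeta)=\zeta/\jb{\zeta/R}$ and
\[
\wh{Q_R(V,u)}(p)=-\sum_{\ell\ne0}\big(\ell\cdot Z_R(\zeta)\big)\wh V_\ell\,\wh u(p'),\qquad Q_\infty=Q .
\]
We have $|Z_R|\le\min(|\zeta|,R)$, and the derivatives of $Z_R$ of positive order are bounded uniformly in $R\ge1$.

Both the regularised solutions and the differences of two exact solutions satisfy a system of the form
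\begin{equation}\label{general}
\partial_tu=Q_R(U,u)+Q(V,\mu)+Q(V,w),\qquad \wh V_k=W_k^R\big(\wh u(t,k,kt)+\wh H_k\big)\quad(k\neq0),
\end{equation}
with $U$ real. We estimate this system on $[0,T]$, $T<\infty$, at a level $n$ with $d+11\le n\le\sigma$. To justify the computations, we assume that $\bG_n[u]<\infty$ and that one of the following conditions holds:
\begin{itemize}
\item[(A)] $R<\infty$, $w=0$, and $U,V$ are continuous in time with Fourier support in $\{|k|\le R\}$;
\item[(B)] $\bG_{n+1}[u]+\bG_{n+1}[w]+\bF_{n+1}[U]+\bF_{n+1}[V]<\infty$.
\end{itemize}

\subsection{Product and commutator estimates}

Time is fixed in this subsection. By the Leibniz rule,
\begin{equation}\label{leibniz}
Q_R(V,w)^\sharp(p)\lesssim\sum_{\ell\ne0}|\ell|\,|\wh V_\ell|\,\jb\zeta\,w^\sharp(p').
\end{equation}
Lemma \ref{weight}(c) then gives $\jb p^ne^{\Psi}Q_R(V,w)^\sharp\lesssim \mathrm I(V,w)+\mathrm{II}(V,w)$, where
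\begin{align*}
\mathrm I(V,w)(p)&=\sum_{\ell\ne0}|\ell|\jb{\ell,\ell t}^ne^{\phi_\ell}|\wh V_\ell|\,\jb\zeta\,e^{\Psi(p')}w^\sharp(p'),\\
\mathrm{II}(V,w)(p)&=\sum_{\ell\ne0}|\ell|e^{\phi_\ell}|\wh V_\ell|\,\jb\zeta\jb{p'}^ne^{\Psi(p')}w^\sharp(p').
\end{align*}
The term $Q(V,\mu)$ involves only $\nabla\mu$. It satisfies the same bounds with $\nabla\mu$ in place of $w$ on the right.

\begin{lem}\label{product}
For every $n\in[d,\sigma]$,
\begin{align}
\big\|\jb k^{-1/2}\jb\zeta^2\,\mathrm I(V,w)\big\|&\lesssim\jb t^3F_n[V]\,G_{d+4}[w],\label{P1}\\
\|\mathrm{II}(V,w)\|&\lesssim\jb t\,L_0[V]\,G_{n+1}[w],\label{P2}\\
\|\mathrm I(V,w)\|+\|\mathrm{II}(V,w)\|&\lesssim\jb t\,F_{n+1}[V]\,G_{n+1}[w].\label{P3}
\end{align}
\end{lem}

\begin{proof}
In each case we take the $L^2_\eta$ norm by Minkowski's inequality and then apply Young's inequality in $k$. By Cauchy-Schwarz,
\[
\sum_{m\in\bz^d}\big\|\jb{m,\cdot}^ae^{\Psi(m,\cdot)}w^\sharp(m,\cdot)\big\|_{L^2}\lesssim G_{a+d}[w].
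\]
For \eqref{P1}, use this with $|\ell|^{1/2}\jb k^{-1/2}\jb\zeta^3\lesssim\jb t^3\jb{p'}^{4}$, and place $V$ in $\ell^2$. In the same way, $\jb\zeta\le\jb t\jb{p'}$ gives $\|\mathrm I\|\lesssim\jb tF_{n+1}[V]G_{d+1}[w]$. For \eqref{P2}, place $V$ in $\ell^1$. Together with \eqref{trade}, the last two bounds imply \eqref{P3}.
\end{proof}

Let $A=M\jb p^ne^\Psi$ and $X=Au^\sharp$, and define
\[
\cE=\|X\|^2,\qquad \cD_1=\big\|\jb k^{1/2}\jb\zeta^{-2}X\big\|^2,\qquad \cD_2=\big\|\sqrt{\omega(N)|\zeta|}\,X\big\|^2 .
\]
Then $G_n[u]^2\le\cE\le9G_n[u]^2$.

\begin{lem}\label{commutator}
Under (A) or (B), for almost every $t$,
\[
\Big|\Re\sum_{|j|\le d_0}\int A^2\,\overline{\partial_\eta^j\wh u}\ \partial_\eta^j\wh{Q_R(U,u)}\,dp\Big|\lesssim\jb t^3F_n[U]\,G_{d+4}[u]\,\cD_1^{1/2}+L_3[U]\,(\cE+\cD_2).
\]
\end{lem}

\begin{proof}
The sums below converge absolutely: under (A) because $Z_R$ and $\ell$ are bounded, and under (B) by \eqref{P3}. Write $u_j=\partial_\eta^j\wh u$. The quantity
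\[
\sum_\ell\int\big(\ell\cdot Z_R(\zeta)\big)\wh U_\ell\,A(p)\overline{u_j(p)}\,A(p')u_j(p')\,dp
\]
is purely imaginary. To see this, exchange $p$ and $p'$, replace $\ell$ by $-\ell$, and use $\wh U_{-\ell}=\overline{\wh U_\ell}$. We use this cancellation in the terms where no derivative falls on $Z_R$. The left-hand side is then bounded by a constant times
\begin{equation}\label{comm}
\sum_{\ell\ne0}\int X(p)\,|\ell|\,|\wh U_\ell|\,\Big(|\zeta|\,|A(p)-A(p')|+A(p)\Big)u^\sharp(p')\,dp .
\end{equation}

On the set $\jb{p'}\le\jb{\ell,\ell t}$ we have $A(p)+A(p')\lesssim\jb{\ell,\ell t}^ne^{\phi_\ell+\Psi(p')}$. This part of \eqref{comm} is at most $C\int X\,\mathrm I(U,u)\,dp$. By Cauchy-Schwarz and \eqref{P1}, it is bounded by the first term in the statement.

On the set $\jb{p'}>\jb{\ell,\ell t}$ we have $\jb p\le2\jb{p'}$, hence $A(p)\lesssim e^{\phi_\ell}A(p')$. We estimate the increments of the three factors of $A$ separately. Lemma \ref{ghost} treats $M$. Since $|\zeta|\le\jb{\ell,\ell t}\jb{p'}$,
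\[
|\zeta|\,\big|\jb p^n-\jb{p'}^n\big|\lesssim\jb{\ell,\ell t}^2\jb{p'}^n .
\]
By Lemma \ref{weight}(c) and (d),
\[
\big|e^{\Psi(p)}-e^{\Psi(p')}\big|\lesssim\jb{\ell,\ell t}^3\sqrt{\omega(N(p))\,\omega(N(p'))}\;e^{\phi_\ell+\Psi(p')}.
\]
Altogether,
\[
|\zeta|\,|A(p)-A(p')|+A(p)\lesssim\jb{\ell,\ell t}^3e^{\phi_\ell}A(p')\Big(1+\sqrt{\omega(N(p))|\zeta|}\,\sqrt{\omega(N(p'))|\zeta|}\Big).
\]
Cauchy-Schwarz in $p$, for each $\ell$, bounds this part of \eqref{comm} by $CL_3[U](\cE+\cD_2)$.
\end{proof}

\subsection{Bound on \texorpdfstring{$\bG_n[u]$}{G[u]}}

\begin{prop}\label{energy}
There is $\delta\in(0,1]$ such that, if $L_3[U]\le\delta\jb t^{-3}$ on $[0,T]$ and $\bF_n[U]+\bG_{n+1}[w]\le\delta$, then the solution of \eqref{general} satisfies
\[
\bG_n[u]\lesssim G_n[u](0)+\bF_n[V].
\]
\end{prop}

\begin{proof}
For almost every $p$, the function $X^2$ is absolutely continuous in time, and
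\[
\tfrac12\partial_tX^2=\Big(\frac{\partial_tM}M+\partial_t\Psi\Big)X^2+A^2\,\Re\sum_{|j|\le d_0}\overline{\partial_\eta^j\wh u}\ \partial_\eta^j\partial_t\wh u .
\]
By Lemmas \ref{weight}(a) and \ref{ghost},
\[
\frac{\partial_tM}M+\partial_t\Psi\le\frac C{\jb t^2}-\frac{c\jb k}{\jb t^2\jb\zeta^4}-\frac{c\,\omega(N)|\zeta|}{\jb t^3}.
\]
Under (A) or (B), the last term of the identity is integrable in $(t,p)$. We may thus integrate in $t$ and then in $p$, and we find in particular that $\cD_1,\cD_2\in L^1(0,T)$.

We bound the contribution of $Q_R(U,u)$ by Lemma \ref{commutator}. For $Q(V,\mu)+Q(V,w)$ we use \eqref{P1} and \eqref{P2}, together with \eqref{trade} and \eqref{Gmu}. Setting $P(t)=F_n[U](t)\,\bG_n[u]+F_n[V](t)$, we obtain, in time-integrated form,
\[
\tfrac12\cE'+\frac{c\,\cD_1}{\jb t^2}+\frac{c\,\cD_2}{\jb t^3}\le C\Big(\frac{\cE}{\jb t^2}+\frac{\delta(\cE+\cD_2)}{\jb t^3}+\jb t^3P\,\cD_1^{1/2}+\jb t^{5-n}F_n[V]\,\cE^{1/2}\Big).
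\]
For small $\delta$ the term in $\cD_2$ on the right is absorbed. Young's inequality then gives $\cE'\lesssim\jb t^{-2}\cE+\jb t^8P^2$, and by Gr\"onwall's lemma
\[
\jb t^{-4}G_n[u](t)\lesssim G_n[u](0)+\|P\|_{L^2(0,T)} .
\]

For the lower norm we integrate the equation directly. Since $\Psi$ is nonincreasing in time, \eqref{P3} at level $d+4$ and \eqref{trade} give
\[
G_{d+4}[u](t)\le G_{d+4}[u](0)+\int_0^tG_{d+4}[\partial_su](s)\,ds\lesssim G_n[u](0)+\int_0^t\jb s^{d+10-n}P(s)\,ds .
\]
As $n\ge d+11$, the last integral is at most $C\|P\|_{L^2}$. Finally, $\|P\|_{L^2}\le\delta\,\bG_n[u]+\bF_n[V]$, and the first term is absorbed when $\delta$ is small.
\end{proof}

\subsection{Bound on \texorpdfstring{$\bF_n[V]$}{F[V]}}

The next estimate loses no derivative. Its factor $\lambda^{-1}$ is the source of the condition $\eps\le c_*\lambda$.

\begin{lem}\label{echo}
For all functions $V(t,x)$ and $w(t,x,v)$, and all $1\le R\le\infty$,
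\[
\bF_n[\cJ Q_R(V,w)]\lesssim\lambda^{-1}\,\bF_n[V]\,\bG_n[w].
\]
\end{lem}

\begin{proof}
In this proof $p'=(k-\ell,kt-\ell s)$. With $D$ as in Lemma \ref{kernel}, Lemma \ref{weight}(c) at time $s$ gives
\[
\phi_k(t)\le\phi_\ell(s)+\Psi(s,p')+1-D .
\]
We also have $W_k\lesssim\jb{\kappa k}^{-2}$ and $|Z_R(k(t-s))|\le|k|(t-s)$. Hence
\[
|k|^{1/2}\jb{k,kt}^ne^{\phi_k(t)}\big|\wh{\cJ Q_R(V,w)}_k(t)\big|\lesssim\lambda^{-1}\big(T^1_k(t)+T^2_k(t)\big),
\]
where
\begin{align*}
T^1_k(t)&=\sum_{\ell\ne0}\int_0^t\Gamma_k(t,s)\,|k|^{1/2}|\ell|\jb{\ell,\ell s}^ne^{\phi_\ell(s)}|\wh V_\ell(s)|\;e^{\Psi(s,p')}|\wh w(s,p')|\,ds,\\
T^2_k(t)&=\sum_{\ell\ne0}\int_0^t\Gamma_k(t,s)\,|\ell|e^{\phi_\ell(s)}|\wh V_\ell(s)|\;|k|^{1/2}\jb{p'}^ne^{\Psi(s,p')}|\wh w(s,p')|\,ds .
\end{align*}
We estimate both terms in $L^2([0,T];\ell^2_k)$.

Let $y_\ell(s)=|\ell|^{1/2}\jb{\ell,\ell s}^ne^{\phi_\ell(s)}|\wh V_\ell(s)|$, whose norm in this space is $\bF_n[V]$. By \eqref{K2} and the pointwise bound of Lemma \ref{trace} at level $d+4$,
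\[
T_k^1(t)\lesssim\bG_n[w]\sum_{\ell\ne0}\int_0^t|k|^{1/2}|\ell|^{1/2}\jb{p'}^{-d-3}y_\ell(s)\,ds .
\]
By Cauchy-Schwarz, the square of the last sum is at most
\[
\Big(\sum_{\ell\ne0}\int_\br|\ell|\jb{p'}^{-d-3}\,ds\Big)\Big(\sum_{\ell\ne0}\int_0^t|k|\jb{p'}^{-d-3}y_\ell(s)^2\,ds\Big).
\]
Parametrise the line $s\mapsto kt-\ell s$ by arc length from its point closest to the origin. This bounds the first factor by $\sum_{m\in\bz^d}\int_\br\jb{m,r}^{-d-3}dr<\infty$. The same argument gives $\sum_{k\ne0}\int_\br|k|\jb{p'}^{-d-3}dt\lesssim1$ for fixed $(s,\ell)$. Thus $T^1$ has norm at most $C\,\bG_n[w]\,\bF_n[V]$.

For fixed $(s,\ell)$, the line estimate of Lemma \ref{trace} gives
\[
\sum_{k\ne0}\int_\br|k|\jb{p'}^{2n}e^{2\Psi(s,p')}|\wh w(s,p')|^2\,dt\lesssim G_n[w](s)^2 .
\]
By \eqref{K1}, Minkowski's inequality and \eqref{trade}, the norm of $T^2$ is therefore at most
\[
C\int_0^T(s^{-1/3}+s^3)L_0[V]\,G_n[w]\,ds\lesssim\bG_n[w]\int_0^T(s^{-1/3}+s^3)\jb s^{4-n}F_n[V]\,ds .
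\]
The function $(s^{-1/3}+s^3)\jb s^{4-n}$ belongs to $L^2(0,\infty)$, and the lemma follows.
\end{proof}

\begin{prop}\label{closed}
There are $\delta>0$ and $C_0\ge1$ such that, if $\lambda\le\lambda_*$,
\[
L_3[U]\le\delta\jb t^{-3}\ \text{ on }[0,T],\qquad\text{and}\qquad \bF_n[U]+\bG_{n+1}[w]\le\delta\lambda,
\]
then the solution of \eqref{general} satisfies
\[
\bG_n[u]+\bF_n[V]\le C_0\big(G_n[u](0)+\bF_n[H]\big).
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{linprop} with $S=Q_R(U,u)+Q(V,w)$, and then Lemma \ref{echo}. This gives
\[
\bF_n[V]\lesssim G_n[u](0)+\bF_n[H]+\delta\big(\bG_n[u]+\bF_n[V]\big).
\]
Combine this with Proposition \ref{energy} and take $\delta$ small.
\end{proof}

\subsection{Global existence and asymptotic behaviour}

We first record what a bound on the profile says about the potential. Suppose that $\wh g(t,0,0)=0$ and $\bG_\sigma[g]\le a$, with $a$ small. Let $\wh\rho_k=\wh g(t,k,kt)$ and $U=W^R(\rho-h(U))$. Lemma \ref{trace} gives $F_{\sigma-1}[\rho]\lesssim a\jb t^4$, so $\|\rho\|_\cA\le L_0[\rho]\lesssim a$ by \eqref{trade}. Lemma \ref{elliptic} and \eqref{trade} then give
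\begin{equation}\label{pointwise}
\begin{gathered}
F_{\sigma-1}[\rho]+F_{\sigma-1}[U]\lesssim a\jb t^4,\qquad \|\rho\|_\cA+\|U\|_\cA\lesssim a,\\
L_3[U]\lesssim a\jb t^{8-\sigma}\le a\jb t^{-3},\qquad F_\sigma[h(U)]\lesssim aF_\sigma[U].
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, except uniqueness]
We may assume $\eps>0$.

\emph{Step 1: the regularised problem.} For $R<\infty$, consider
\begin{equation}\label{reg}
\partial_tg=Q(U,\mu)+Q_R(U,g),\qquad U=W^R(\rho-h(U)),\qquad \wh\rho_k=\wh g(t,k,kt),\qquad g(0)=f^0 .
\end{equation}
Let $\mathcal X$ be the Hilbert space of real functions of mean zero with finite norm $\|\cdot\|_{\sigma,\Psi(0,\cdot)}$. By Lemma \ref{weight}(b), $\|f^0\|_{\mathcal X}\le\eps$. By Lemma \ref{trace}, the map $(t,g)\mapsto\rho$ is continuous from $[0,\infty)\times\mathcal X$ to the Wiener algebra, and it is linear in $g$. The potential $U$ has finitely many modes, $Z_R$ is bounded with bounded derivatives, and translations in $p$ are bounded and strongly continuous for the norm of $\mathcal X$. The right-hand side of \eqref{reg} is real because $Z_R$ is odd, and its Fourier transform vanishes at $p=0$.

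Thus \eqref{reg} is an ordinary differential equation in $\mathcal X$, defined on the open set where the Wiener norm of $\rho$ is less than $\delta_1$. Its vector field is continuous, and locally Lipschitz in $g$. Let $g$ be the maximal solution.

\emph{Step 2: the continuity argument.} The quantity $\mathcal N(T)=\bG_\sigma[g]+\bF_\sigma[U]$ is finite and continuous in $T$, by dominated convergence and $\Psi(t,\cdot)\le\Psi(0,\cdot)$. Also $\mathcal N(0)\le2\eps$. Suppose that $\mathcal N(T)\le4C_0\eps$, so that $\mathcal N(T)\le4C_0c_*\lambda$. The system \eqref{reg} has the form \eqref{general}, with
\[
n=\sigma,\qquad u=g,\qquad V=U,\qquad w=0,\qquad H=-h(U),
\]
and (A) holds. If $c_*$ is small, \eqref{pointwise} shows that Proposition \ref{closed} applies and that $C_0\bF_\sigma[H]\le\frac12\bF_\sigma[U]$. Hence
\begin{equation}\label{global}
\bG_\sigma[g]+\bF_\sigma[U]\le2C_0\eps .
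\end{equation}
By continuity, \eqref{global} holds on the whole interval of existence. By \eqref{pointwise}, the Wiener norm of $\rho$ stays below $\delta_1/2$. Moreover $g$ solves an affine equation in $\mathcal X$ whose coefficients are bounded on bounded time intervals. The solution is therefore global.

\emph{Step 3: the limit $R\to\infty$.} Denote this solution by $(g_R,\rho_R,U_R)$. On bounded time intervals, the following hold uniformly in $R$. First, $|\wh g_R|\le C_T\jb p^{-\sigma}$, by Lemma \ref{trace}. Second, $\wh g_R$ is H\"older continuous in $\eta$, since $d_0>d/2$. Third, $g_R$ is Lipschitz in time for $\|\cdot\|_{\sigma-2,0}$, by \eqref{P3} and \eqref{pointwise}. By the Arzel\`a-Ascoli theorem, a subsequence of $\wh g_R$ converges locally uniformly in $(t,p)$ to some $\wh g$.

For each $t$, it follows that $\rho_R\to\rho$ in the Wiener norm. Let $U=W(\rho-h(U))$. The contraction estimate of Lemma \ref{elliptic} bounds the Wiener norm of $U_R-U$ by a constant times that of $\rho_R-\rho$, plus $2\sum_{|k|>R}|\wh U_k|$. So $U_R\to U$. By \eqref{pointwise}, the $\ell$-th Fourier coefficient of $U_R$ is $O(|\ell|^{5-\sigma})$, uniformly in $R$ and $t$. We can therefore pass to the limit in the time-integrated Fourier form of \eqref{reg}, by dominated convergence. Hence $(g,U)$ solves \eqref{profile} and \eqref{poisson}. By lower semicontinuity, it satisfies \eqref{global} for every $T$. The solution is classical, because $g$ is continuous in time with values in $H^{\sigma-2}\subset C^1$, and $U$ is continuous in time with values in $C^1$.

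\emph{Step 4: decay and scattering.} By \eqref{pointwise} and \eqref{trade}, $F_{\sigma-5}[\rho]+F_{\sigma-5}[U]\lesssim\eps$. With Lemma \ref{weight}(b), this is \eqref{decay}. The decay in $C^m$ follows, because $\wh\rho_0=0$ and $2\Lambda(|k|t)\ge\Lambda(|k|)+\Lambda(t)$ for $k\neq0$ and $t\ge1$.

Let $\Theta(p)=\frac\tau{24}\Lambda(|p|)$. By subadditivity and Lemma \ref{weight}(b), for $\ell\ne0$,
\[
\Theta(p)\le\Theta(p')+\Theta(\ell,\ell t)\le\Psi(t,p')+1+\phi_\ell(t)-\tfrac1{24}\Lambda(t).
\]
We insert this in \eqref{leibniz} and use \eqref{P3} at level $\sigma-7$:
\[
\|\partial_tg\|_{\sigma-7,\Theta}\lesssim e^{-\Lambda(t)/24}\jb t\,F_{\sigma-6}[U]\big(1+G_{\sigma}[g]\big)\lesssim e^{-\Lambda(t)/24}\jb t^{-1}F_\sigma[U].
\]
By Cauchy-Schwarz and \eqref{global}, the integral of the right-hand side over $[t,\infty)$ is at most $C\eps e^{-\Lambda(t)/24}$. So $g(t)$ has a limit $f_\infty$, and \eqref{scattering} holds. Finally, $\wh f(t,k,\eta)=\wh g(t,k,\eta+kt)$, and $\wh f_\infty(k,\cdot+kt)$ tends weakly to zero in $L^2$ for each $k\ne0$. This gives the weak convergence of $f(t)$.
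\end{proof}

\subsection{Uniqueness and the quasineutral limit}

The class of uniqueness in Theorem \ref{main} consists of the solutions such that
\begin{equation}\label{class}
\bG_\sigma[g]+\bF_\sigma[U]\le2C_0c_*\lambda\qquad\text{for every }T .
\end{equation}
By \eqref{global}, the solution constructed above belongs to it.

\begin{proof}[Proof of uniqueness and of Theorem \ref{qn}]
Let $(g,U)$ and $(g',U')$ be two solutions in the class \eqref{class}, with the same datum and with Debye lengths $\kappa$ and $\kappa'$. We assume that $\kappa=\kappa'$ or $\gamma=1$, so that the weights are the same for both. Then $u=g-g'$ and $V=U-U'$ solve \eqref{general}, with $R=\infty$, $w=g'$ and
\[
H=h(U')-h(U)+(\kappa^2-\kappa'^2)\Delta U' .
\]
Both solutions satisfy \eqref{pointwise} with $a=2C_0c_*$.

We first control the mean of $V$. Both densities have mean zero, so Lemma \ref{elliptic}(a) gives $|\wh V_0|\lesssim a\|V\|_\cA$. For small $c_*$ it follows that $\|V\|_\cA\lesssim L_0[V]$. Let $n\in\{\sigma-3,\sigma-2\}$. Then $\|V\|_\cA\lesssim\jb t^{-n}F_n[V]$ by \eqref{trade}, while $F_n[U]+F_n[U']\lesssim a\jb t^4$. Using Lemma \ref{elliptic}(a) again, we get
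\begin{equation}\label{Hbound}
F_n[H]\lesssim aF_n[V]+|\kappa^2-\kappa'^2|\,F_{n+2}[U'] .
\end{equation}

Take $n=\sigma-2\ge d+11$. Condition (B) holds, and Proposition \ref{closed} applies if $c_*$ is small. Since $u(0)=0$, after absorbing the first term of \eqref{Hbound} we obtain
\begin{equation}\label{diff}
\bG_{\sigma-2}[u]+\bF_{\sigma-2}[V]\lesssim|\kappa^2-\kappa'^2|\,\bF_\sigma[U'] .
\end{equation}
For $\kappa=\kappa'$ this proves uniqueness, and completes the proof of Theorem \ref{main}.

Now let $\gamma=1$ and $\kappa'=0$. By \eqref{global}, the right-hand side of \eqref{diff} is at most $C\kappa^2\eps$, for every $T$. Since $\Psi\ge-1$, we get $\|u(t)\|_{d+4,0}\lesssim\kappa^2\eps$. Letting $t\to\infty$ gives the same bound for the final states. Next, Lemma \ref{trace} gives $F_{\sigma-3}[\rho-\rho']\lesssim\kappa^2\eps\jb t^4$. The equation for $V$, \eqref{Hbound} with $n=\sigma-3$, and \eqref{pointwise} for $U'$ with $a=2C_0\eps$ give the same bound for $F_{\sigma-3}[V]$. By \eqref{trade},
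\[
F_{\sigma-7}[\rho-\rho']+F_{\sigma-7}[V]\lesssim\kappa^2\eps .
\]
As $\phi_k\ge\lambda|k|t/12$, this is the second estimate of Theorem \ref{qn}.
\end{proof}

\begin{rem}\label{uniq}
Let $\kappa>0$. Let $f'$ be another solution on $[0,T]$ with the same datum, bounded in $\|\cdot\|_{d+4,0}$, whose potential is given by Lemma \ref{elliptic}(b). Both potentials are small in $L^\infty$, so \eqref{poisson} gives
\[
\|E-E'\|_{L^2}\le C_\kappa\|\rho-\rho'\|_{L^2}\le C_\kappa\|\jb v^{d_0}(f-f')\|_{L^2}.
\]
The difference $f-f'$ is transported by the field $(v,E')$, with source $-(E-E')\cdot\nabla_v(\mu+f)$. Since $E'$ is bounded and $\jb v^{d_0}\nabla_v(\mu+f)$ is bounded in $L^\infty_xL^2_v$, Gr\"onwall's lemma for $\|\jb v^{d_0}(f-f')\|_{L^2}$ gives $f=f'$.
\end{rem}

\end{document}
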